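\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Leafwise connectedness of Donaldson type submanifolds]{An elementary proof of the leafwise connectedness of Donaldson type submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez Torres proved that a 2-calibrated foliation contains 3-dimensional Donaldson type submanifolds which meet each leaf in a connected set. We give a short proof of this theorem which needs no Lefschetz pencils, Morse functions or gradient flows. A path in a leaf is pushed into the submanifold by repeating a fixed finite list of local translations, whose effect is controlled by Taylor's formula. Applied to disks, the same argument proves the foliated Lefschetz hyperplane theorem.
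\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

A submanifold transverse to a foliation inherits a foliation, but the two leaf spaces may have little in common: the submanifold can miss some leaves and cut others in infinitely many components. There is a class of foliations for which symplectic geometry supplies transverse submanifolds with neither defect.

\begin{definition}\cite{IM04}\label{def:main}
A 2-calibrated foliation $(M^{2n+1},\F,\omega)$ consists of a codimension one foliation $\F$ of $M$ and a closed 2-form $\omega$ on $M$ whose restriction to each leaf is symplectic. It is called integral when $[\omega]$ is an integral class.
\end{definition}

Throughout, $M$ is closed, foliations are smooth, and 2-calibrated foliations are co-oriented. For $n=1$ definition \ref{def:main} describes the taut foliations of 3-manifolds.

Ibort and Mart\'inez Torres \cite{IM04,Ma09} extended to this setting the approximately holomorphic techniques of Donaldson and Auroux \cite{Do96,Au97}. They obtained sections $s$ of vector bundles over $M$ whose zero sets $W$ are transverse to $\F$ and meet the leaves in symplectic submanifolds. These are the Donaldson type submanifolds. For a compact leaf $F$, the topology of $W\cap F$ is compared with that of $F$ by applying Morse theory to $|s|^2$ (\cite{Do96}, proposition 39), as in the classical proofs of the Lefschetz hyperplane theorem \cite{AF59,Bo59}. On a non-compact leaf $|s|^2$ is not proper, and this argument breaks down.

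\subsection{Statement of results}

Our goal is a simple proof of the main theorem of \cite{Ma13}.

\begin{theorem}\label{thm:connected}
Every 2-calibrated foliation $(M,\F,\omega)$ has 3-dimensional Donaldson type submanifolds $W$ such that $W\cap F$ is non-empty and connected for each leaf $F$ of $\F$.
\end{theorem}

As in \cite{Ma13}, this has the following consequence.

\begin{theorem}\label{thm:leafspace}
For $W$ as in theorem \ref{thm:connected}, with its induced taut foliation $\F_W$, the inclusion induces a homeomorphism $W/\F_W\rightarrow M/\F$.
\end{theorem}

We know of two earlier proofs of theorem \ref{thm:connected}. The original one \cite{Ma13} rests on the existence of Lefschetz pencils and on an analysis of their leafwise parallel transport near base points and critical points. Mart\'inez Torres, del Pino and Presas \cite{MPP18} found a shorter one, which is the closest to ours, by making Morse theory work on a non-compact leaf. They perturb $s$, using the theorem of Ferry and Wasserman \cite{FW86}, until the leafwise critical points of $\log|s|^2$ form circles with finitely many birth-death points. They then gather the critical points of a leaf into uniformly separated clusters, bound the distance which a gradient trajectory can travel, and make disks transverse to the ascending manifolds.

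We keep the starting point of \cite{MPP18}, namely that the leafwise critical points of $|s|^2$ outside $W$ have large index, and we need none of the steps just listed. Near any point outside $W$ there are leaf coordinates along which $|s|^2$ is strictly concave, so a path can be lowered by translating it. Because $M$ is compact, one finite list of such translations lowers the maximum of $|s|^2$ on every path, in every leaf, by a fixed amount, until the path is close to $W$. The critical points may be arbitrarily degenerate, and it does not matter how far the path moves in its leaf.

Nothing changes if paths are replaced by disks, so we prove the following more precise statement. Its terms are recalled in section \ref{sec:def}.

\begin{theorem}\label{thm:disks}
Let $(M^{2n+1},\F,\omega)$ be an integral 2-calibrated foliation, and let $W_k$ be the zero sets of any Donaldson sequence of rank $l$, $1\leq l\leq n$. For all large $k$ the following holds: if $F$ is a leaf and $0\leq j\leq n-l$, then every continuous map $(D^j,\partial D^j)\rightarrow (F,W_k\cap F)$ is homotopic in $F$, relative to $\partial D^j$, to a map into $W_k\cap F$.
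\end{theorem}

For $l=1$ this is the foliated Lefschetz hyperplane theorem (\cite{MPP18}, theorem 1).

\begin{remark}
The index estimate (lemma \ref{lem:index}) is due to Donaldson and Auroux, and we include its proof for completeness. The idea of lowering a family of small dimension along negative directions of the Hessian comes from min-max theory, where it gives bounds on Morse indices; see Lazer and Solimini \cite{LS88}, and Fang and Ghoussoub \cite{FG94} for a version without compactness assumptions. Our contribution is the form of this idea in proposition \ref{pro:descent}, which is uniform over all the leaves.
\end{remark}

Section \ref{sec:def} recalls what Donaldson type submanifolds are and proves the index estimate. Their existence is the only result we quote beyond basic differential topology. Section \ref{sec:push} contains the new argument, and section \ref{sec:proofs} deduces the three theorems.

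\section{Definitions and basic results}\label{sec:def}

Let $(M^{2n+1},\F,\omega)$ be an integral 2-calibrated foliation. Fix a Hermitian line bundle $L\rightarrow M$ with a unitary connection of curvature $-2\pi i\omega$, and an almost complex structure $J$ on $T\F$ compatible with $\omega$. We give the leaves the metrics $g_k=k\omega(\cdot,J\cdot)$ and their Levi-Civita connection. In this section all derivatives are taken along the leaves, and all norms refer to $g_k$. For a section $s$ of $E_k:=L^{\otimes k}\otimes\C^l$ we split $\nabla s=\partial s+\bar\partial s$ into its complex linear and antilinear parts, so that
\begin{equation}\label{eq:dbar}
2\bar\partial s(v)=\nabla_vs+i\nabla_{Jv}s.
\end{equation}

\begin{definition}\label{def:donaldson}
A Donaldson sequence of rank $l$ is a sequence of smooth sections $s_k$ of $E_k$ for which there are constants $C,\eta>0$ such that, for all large $k$:
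\begin{enumerate}
\item $|s_k|+|\nabla s_k|\leq C$ and $|\bar\partial s_k|+|\nabla\bar\partial s_k|\leq Ck^{-1/2}$;
\item at each point where $|s_k|<\eta$, the real linear map $\nabla s_k\colon T\F\rightarrow E_k$ has a right inverse of norm at most $\eta^{-1}$.
\end{enumerate}
The zero sets $W_k=s_k^{-1}(0)$, for $k$ large, are called Donaldson type submanifolds.
\end{definition}

The existence result of Ibort and Mart\'inez Torres is that \emph{Donaldson sequences of rank $l$ exist for each $1\leq l\leq n$}. They are the sections constructed in \cite{IM04}, corollary 1.2, and in detail in \cite{Ma09}, proposition 1.1 and its proof (see also \cite{MPP18}, section 2.1).

By condition 2, $W_k$ is a submanifold of codimension $2l$ transverse to $\F$, and $TW_k\cap T\F=\ker\nabla s_k$. If $v$ is a unit vector in this kernel, then $\nabla_{Jv}s_k=O(k^{-1/2})$ by (\ref{eq:dbar}), so $Jv$ lies within $O(k^{-1/2})$ of the kernel. Hence any fixed 2-form which is positive on the complex lines of $T\F$, for instance $\omega$, is non-degenerate on $TW_k\cap T\F$ for $k$ large.

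When $\omega$ is not integral we proceed as in \cite{Ma13}: we approximate it by a closed form $\omega'$ with rational class, and use the Donaldson type submanifolds of an integral multiple of $\omega'$. If $\omega'$ is close enough to $\omega$, we can choose $J$ compatible with $\omega'$ so that $\omega$ is positive on complex lines. The submanifolds are then calibrated by $\omega$ as well.

By the \emph{index} of a critical point, degenerate or not, we mean the largest dimension of a subspace on which the Hessian is negative definite.

\begin{lemma}[compare \cite{Do96}, proposition 39, and \cite{Au97}, proposition 2]\label{lem:index}
Let $s_k$ be a Donaldson sequence of rank $l\leq n$. For $k$ large, and for every leaf $F$, the critical points of the restriction of $|s_k|^2$ to $F\setminus W_k$ have index at least $n-l+1$.
\end{lemma}

\begin{proof}
Write $s=s_k$, and let $\langle\cdot,\cdot\rangle$ be the real part of the Hermitian product. We compute at a critical point $p\in F\setminus W_k$; all error terms are uniform in $p$ and $F$. Since $\langle\nabla_vs,s\rangle=0$ for all $v\in T_pF$, the map $\nabla s$ is not onto at $p$. Therefore $|s(p)|\geq\eta$.

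The complex subspace
\[V=\{v\in T_pF\,|\,\partial s(v)\in\C s(p)\}\]
has complex dimension at least $n-l+1$. Because $p$ is critical,
\[\langle\partial s(v),s\rangle=-\langle\bar\partial s(v),s\rangle,\qquad
\langle\partial s(v),is\rangle=-\langle\partial s(Jv),s\rangle=\langle\bar\partial s(Jv),s\rangle.\]
For a unit vector $v\in V$ this gives $|\partial s(v)|\leq 2|\bar\partial s|$, and so $\nabla_vs=O(k^{-1/2})$.

Next we differentiate (\ref{eq:dbar}). Compactness of $M$ gives $|\nabla J|=O(k^{-1/2})$, so
\[\nabla^2_{u,u}s+i\nabla^2_{u,Ju}s=O(k^{-1/2})\]
for every unit vector $u$. Adding the cases $u=v$ and $u=Jv$, and using that the curvature of $E_k$ is $-2\pi ik\omega$, we obtain
\begin{align*}
\nabla^2_{v,v}s+\nabla^2_{Jv,Jv}s&=-i(\nabla^2_{v,Jv}s-\nabla^2_{Jv,v}s)+O(k^{-1/2})\\
&=-2\pi s+O(k^{-1/2}).
\end{align*}

The Hessian of $|s|^2$ is $H(v)=2|\nabla_vs|^2+2\langle\nabla^2_{v,v}s,s\rangle$. Thus for $k$ large every unit vector $v\in V$ satisfies
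\[H(v)+H(Jv)\leq-4\pi\eta^2+O(k^{-1/2})<0.\]
Split $V=V^-\oplus V^+$ into real subspaces, with $H$ negative definite on $V^-$ and non-negative on $V^+$. Then $H$ is negative definite on $JV^+$, and one of $V^-$, $JV^+$ has real dimension at least $\dim_\C V$.
\end{proof}

\section{Pushing Disks along the Leaves}\label{sec:push}

This section uses no symplectic geometry, and $\F$ may have any codimension. Recall that a leaf $F$ meets a foliated chart in countably many plaques. Consequently a continuous map from $D^j$ or $D^j\times[0,1]$ to $M$ with image in $F$ is also continuous for the manifold topology of $F$.

\begin{proposition}\label{pro:descent}
Let $\F$ be a foliation of a closed manifold $M$, and let $1\leq m\leq\dim\F$. Let $f\colon M\rightarrow[0,\infty)$ be a smooth function such that:
\begin{enumerate}
\item $W=f^{-1}(0)$ is a submanifold transverse to $\F$;
\item for every leaf $F$, the critical points of the restriction of $f$ to $F\setminus W$ have index at least $m$.
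\end{enumerate}
Then for every leaf $F$ and every $0\leq j<m$, any continuous map $\gamma\colon(D^j,\partial D^j)\rightarrow(F,W\cap F)$ is homotopic in $F$, relative to $\partial D^j$, to a map into $W\cap F$.
\end{proposition}

We first construct the local translations. Here $D^m\subset\R^m$ is the closed unit disk and $S^{m-1}$ is its boundary.

\begin{lemma}\label{lem:push}
Under the hypotheses of proposition \ref{pro:descent}, for each $p\in M\setminus W$ there are continuous maps
\[\chi\colon M\rightarrow[0,\infty),\qquad a\colon M\rightarrow\R^m,\qquad\Phi\colon M\times D^m\rightarrow M\]
with the following properties:
\begin{enumerate}
\item $\chi(p)>0$, and $\chi$ vanishes on $W$.
\item $\Phi(q,v)$ lies in the leaf of $q$, and it equals $q$ whenever $\chi(q)v=0$.
\item For all $q\in M$ and $v\in S^{m-1}$,
\begin{equation}\label{eq:taylor}
f(\Phi(q,v))\leq f(q)+a(q)\cdot v-\chi(q)^2.
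\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
There is a foliated chart $(x,y)$ centered at $p$ in which the matrix $\partial_x^2f(p)$ is negative definite, where $x=(x_1,\dots,x_m)$ are $m$ of the leaf coordinates and $y$ stands for all the remaining coordinates. Indeed, if $p$ is a critical point of $f$ on its leaf, hypothesis 2 provides such a chart after a linear change of the leaf coordinates. Otherwise we can take $u_1=f-f(p)$ as the first leaf coordinate of a foliated chart centered at $p$. The local change of leaf coordinates $(u_1,\dots,u_m)=(x_1-|x|^2,x_2,\dots,x_m)$ then gives $f=f(p)+x_1-|x|^2$.

After rescaling $x$ and shrinking the chart, we may assume that its domain misses $W$, that its image is a ball of radius $3\rho$ about the origin, and that $\partial_x^2f\leq-2\,\mathrm{Id}$ on it. Let $\chi\colon M\rightarrow[0,\rho]$ be a bump function supported in the ball of radius $\rho$, with $\chi(p)>0$. For $q=(x,y)$ in the chart put
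\[\Phi(q,v)=(x+\chi(q)v,\,y),\qquad a(q)=\chi(q)\,\partial_xf(q),\]
and elsewhere put $\Phi(q,v)=q$ and $a(q)=0$. Points 1 and 2 are clear, and (\ref{eq:taylor}) is Taylor's formula on the segment from $q$ to $\Phi(q,v)$.
\end{proof}

On a disk of dimension less than $m$, the linear term in (\ref{eq:taylor}) can be made harmless.

\begin{lemma}\label{lem:direction}
Let $b\colon D^j\rightarrow\R^m$ be continuous, with $j<m$, and let $\epsilon>0$. There is a continuous map $v\colon D^j\rightarrow S^{m-1}$ such that $b\cdot v\leq\epsilon$.
\end{lemma}

\begin{proof}
The image of a smooth map $D^j\rightarrow\R^m$ has measure zero. So by smoothing $b$ and adding a small constant we get a nowhere vanishing map $b'$ with $|b-b'|\leq\epsilon$. For $v=-b'/|b'|$ we have $b\cdot v=(b-b')\cdot v-|b'|\leq\epsilon$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pro:descent}]
\emph{Stage 1: a neighborhood of $W$.} By transversality, $TW$ has a complement in $TM|_W$ which is contained in $T\F$. The leafwise exponential map of any metric sends a small open disk bundle in this complement onto a tubular neighborhood $N$ of $W$, each of whose fibers lies in a leaf. Shrinking the fibers deforms $N$ onto $W$, fixing $W$ and keeping each point in its leaf. It is therefore enough to push $\gamma$ into $N$. As $f$ is positive on the compact set $M\setminus N$, we can fix $c>0$ such that $\{f\leq2c\}\subset N$.

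\emph{Stage 2: a uniform gain.} Since $K=\{f\geq c\}$ is compact, lemma \ref{lem:push} provides finitely many triples $(\chi_i,a_i,\Phi_i)$, $i=1,\dots,r$, such that the sets $\{\chi_i>0\}$ cover $K$. For $q\in M$ and $v_1,\dots,v_r\in S^{m-1}$ define
\[q_0=q,\qquad q_i=\Phi_i(q_{i-1},v_i),\qquad G(q,v_1,\dots,v_r)=\sum_{i=1}^r\chi_i(q_{i-1})^2.\]
The function $G$ is continuous and non-negative. It is positive when $q\in K$: if $i$ is the first index with $\chi_i(q)>0$, then the preceding steps do not move $q$, so $G\geq\chi_i(q)^2$. By compactness there is $\delta\in(0,c]$ such that
\[G\geq2\delta\quad\text{on }K\times(S^{m-1})^r.\]

\emph{Stage 3: descent.} Put $\gamma_0=\gamma$. For $i=1,\dots,r$, use lemma \ref{lem:direction} to choose $v_i\colon D^j\rightarrow S^{m-1}$ with $(a_i\circ\gamma_{i-1})\cdot v_i\leq\delta/r$, and put
\[\gamma_i(z)=\Phi_i(\gamma_{i-1}(z),v_i(z)).\]
The maps $\Phi_i(\gamma_{i-1},tv_i)$, $t\in[0,1]$, form a homotopy in $F$ from $\gamma_{i-1}$ to $\gamma_i$. It is constant on $\partial D^j$ because $\chi_i$ vanishes on $W$. Adding the $r$ inequalities (\ref{eq:taylor}) gives
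\[f(\gamma_r(z))\leq f(\gamma(z))+\delta-G(\gamma(z),v_1(z),\dots,v_r(z)).\]
The right hand side is at most $f(\gamma(z))-\delta$ if $\gamma(z)\in K$, and at most $c+\delta\leq2c$ otherwise. Hence
\[\max(f\circ\gamma_r)\leq\max\{2c,\ \max(f\circ\gamma)-\delta\}.\]
The number $\delta$ does not depend on $\gamma$. So after repeating this stage finitely many times we reach a map into $\{f\leq2c\}\subset N$.
\end{proof}

\section{Transverse Taut Foliations and Leaf Spaces}\label{sec:proofs}

\begin{proof}[Proof of theorem \ref{thm:disks}]
For $k$ large $W_k$ is transverse to $\F$. By lemma \ref{lem:index}, proposition \ref{pro:descent} applies to $f=|s_k|^2$ with $m=n-l+1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:connected}]
If $n=1$ take $W=M$. If $n\geq2$, pass to an integral form as in section \ref{sec:def}, choose a Donaldson sequence of rank $n-1$, and let $W=W_k$ with $k$ large. Then $W$ has codimension $2n-2$, and theorem \ref{thm:disks} holds for $j=0$ and $j=1$. Let $F$ be a leaf. The case $j=0$ says that any point of $F$ can be joined to $W\cap F$, which is thus non-empty. Any two points of $W\cap F$ are joined by a path in $F$, and by the case $j=1$ they are joined by a path in $W\cap F$.
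\end{proof}

\begin{remark}
In \cite{Ma13} and \cite{MPP18} the 3-manifold is the last term of a chain of submanifolds, each of codimension two in the previous one. Applying theorem \ref{thm:disks} with $l=1$ at each step proves theorem \ref{thm:connected} for chains of Donaldson type submanifolds too. In this form the proof only needs the existence of Donaldson sequences of rank one.
\end{remark}

\begin{proof}[Proof of theorem \ref{thm:leafspace}]
The map $W/\F_W\rightarrow M/\F$ is continuous, and by theorem \ref{thm:connected} it is bijective. Let $A\subset W$ be open. The transverse coordinate of a foliated chart restricts to a submersion on $W$, so the plaques of the chart which meet $A$ fill an open subset of $M$. Saturations of open sets are open, and so the union of the leaves which meet $A$ is open in $M$. Thus the map is open.
\end{proof}

\end{document}
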